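\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,dsfont,enumitem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}[defn]{Example}
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{pr}[defn]{Proposition}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\KN}{K^{(N)}}
\newcommand{\psN}{\psi^{(N)}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
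\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Cube Root Fluctuations of Particle Systems\\ for BSDEs with Value at Risk Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the particle system of Briand and Hibon \cite{BH} for mean reflected BSDEs when the constraint is given by the Value at Risk. In a smooth and monotone Markovian framework of arbitrary dimension, with a driver depending on $y$ and $z$, we find the exact rates of convergence and the limit law of the error. With $N$ particles, the mean square error has order $N^{-1}$ for $Y$, but order $N^{-2/3}$ for $Z$ and $K$. The error on $K$, multiplied by $N^{1/3}$, converges to a Gaussian martingale. Its variance is explicit up to a universal constant, which comes from an optimal stopping problem for the stochastic heat equation. Under a strict complementarity condition, the error on $Y$ satisfies a central limit theorem at the usual scale.
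\end{abstract}

\section{Introduction}

Nonlinear backward stochastic differential equations (BSDEs) go back to Pardoux and Peng \cite{PP90}. El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{ElKar} showed how to keep their solutions above an obstacle, and linked this problem to optimal stopping. In the mean reflected BSDEs (MRBSDEs) of Briand, Elie and Hu \cite{BEH},
\[
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds-\int_t^T Z_s\cdot dB_s+K_T-K_t,\qquad \e[h(Y_t)]\geq 0,
\]
the obstacle gives way to a risk constraint, enforced by a deterministic $K$ which acts only when the constraint is saturated. The example that motivates the model is the Value at Risk: one asks that $\p(Y_t<0)\leq\alpha$, which corresponds to $h=\ind_{[0,\infty)}-(1-\alpha)$.

Following the work \cite{BCGL} on forward equations, Briand and Hibon \cite{BH} approximated MRBSDEs by $N$ particles, with a common reflection $\KN$ and a constraint on their empirical measure. They assume that $h$ is bi-Lipschitz, and that it is affine if the driver depends on $z$. Their best mean square bounds are $\mathcal O(N^{-1})$ for $Y$ and $\mathcal O(N^{-1/2})$ for $Z$ and $K$. These results have been extended to two constraints \cite{LN}, to jumps \cite{LX} and to mean-field drivers \cite{Li}. See also \cite{DDZ} for pathwise obstacles depending on the law, and \cite{GHW} for sharp rates without reflection. To our knowledge, none of these works covers the Value at Risk, and none gives a lower bound or a limit law for the error of the system of \cite{BH}.

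We solve these problems for the Value at Risk, and the answer is not the one that Monte Carlo methods would suggest. Unless $K$ vanishes, the mean square error has exact order $N^{-1}$ for $Y$ and $N^{-2/3}$ for $Z$ and $K$. Our main result, Theorem~\ref{main}, is the convergence in law
\begin{equation}\label{intro}
N^{1/3}\big(\KN-K\big)\ \Longrightarrow\ \sqrt{\mathfrak c}\int_0^{\cdot}\left(\frac{K'_t\;\e\big[|Z_t|\,\big|\,Y_t=0\big]}{m_t}\right)^{1/3}d\beta_t .
\end{equation}
Here $\beta$ is a Brownian motion and $m_t$ is the density of $Y_t$ at its $\alpha$-quantile. The constant $\mathfrak c\in(0,\infty)$ depends neither on the coefficients, nor on $\alpha$, nor on the dimension. No assumption is made on the set of times at which the constraint is saturated.

The exponent has a simple explanation. The process $\KN$ is the compensator of the Snell envelope of an empirical quantile. Since Harris \cite{Ha}, D\"urr, Goldstein and Lebowitz \cite{DGL} and Swanson \cite{Sw}, quantiles of Brownian particles are known to fluctuate like a fractional Brownian motion of index $1/4$. Over a time $\delta$, the obstacle thus has a trend of size $\delta$ and a noise of size $N^{-1/2}\delta^{1/4}$. The two balance for $\delta=N^{-2/3}$, much as in the cube root asymptotics of statistics \cite{KP}. Each of the $1/\delta$ intervals of this length adds $\delta^2$ to the bracket of the Snell envelope, for a total of $N^{-2/3}$. The difficulty is that the interaction moves the particles by $N^{-1/2}$, which is much larger than $\delta$, and that the anomalous error on $Z$ is fed back into the driver.

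The representation by a Snell envelope is taken from \cite{BH}. The existence proof uses a Markovian compactness argument in the spirit of \cite{HLP,CR}, and Lemma~\ref{bahadur} is a variant of Bahadur's representation \cite{Bah}, of which time dependent versions are given in \cite{KM}. We work with smooth Markovian data, monotone in one direction. When the driver depends on $z$, we do not prove uniqueness for the particle system; our results hold for all its flat solutions. We have no closed formula for $\mathfrak c$.

\smallskip

Section 2 describes the MRBSDE and the particle system, and Section 3 constructs solutions of the latter. Section 4 deals with quantiles of independent particles. In Section 5, we compare the particle system with a single optimal stopping problem and obtain the rates of convergence. Section 6 proves \eqref{intro} and the optimality of these rates. The last section gives the central limit theorem for $Y$.

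\paragraph*{Notations.}
We write $P^*=\sup_t|P_t|$, $\osc(P;I)=\sup_{s,t\in I}|P_t-P_s|$ and $\langle M\rangle_s^t=\langle M\rangle_t-\langle M\rangle_s$. The norm of $L^p$ is $\|\cdot\|_p$. As in \cite{BH}, $\mathscr S^2$ is the space of continuous adapted processes with norm $\|P^*\|_2$, $\mathscr A^2$ consists of its nondecreasing elements starting from $0$, and $\mathscr M^2$ is the space of predictable processes in $L^2(dt\otimes d\p)$. The coordinates of $y\in\rset^N$ in increasing order are $y_{(1)}\leq\dots\leq y_{(N)}$.

The constants $c,C,C_p>0$ do not depend on $N$, and all estimates are meant for $N$ large enough. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $\mathcal O(N^{-p})$ for every $p$. We write $\chi=\OL(a_N)$ if $\|\chi\|_p\leq C_pa_N$ for every finite $p$. In that case, $|\chi|\leq N^{\varepsilon}a_N$ w.o.p. for each $\varepsilon>0$. The variables we meet have moments of polynomial growth in $N$, so the exceptional events can be discarded in expectations.

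\section{Framework}

\subsection{MRBSDE}

Let $B$ be a $d$-dimensional Brownian motion with augmented filtration $(\F_t)$, and let
\[
X_t=x_0+\int_0^tb(X_s)\,ds+\int_0^t\sigma(X_s)\,dB_s\in\rset^d,\qquad \xi=g(X_T).
\]
We fix $\alpha\in(0,1/2)$ and denote by $\rho(\chi)=\inf\{x:\p(\chi+x<0)\leq\alpha\}$ the Value at Risk. Our equation is
\begin{equation}\label{MR}
\begin{dcases}
Y_t=\xi+\int_t^TF(s,X_s,Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dB_s+K_T-K_t,\\
\rho(Y_t)\leq0,
\end{dcases}\quad 0\leq t\leq T.
\end{equation}
The following assumptions are in force in the whole paper.
\begin{itemize}[leftmargin=3.2em]
\item[$(H_X)$] The functions $b$ and $\sigma$ are smooth, bounded with all their derivatives, and $\sigma\sigma^\top$ is uniformly elliptic.
\item[$(H_F)$] The functions $g$ and $F$ are smooth, each of their derivatives of order at least one is bounded, and $\rho(\xi)\leq0$.
\item[$(H_m)$] We have $\inf\partial_{x_1}g>0$ and $\partial_{x_1}F\geq0$. Only the first rows of $b$ and $\sigma$ may depend on $x_1$.
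\end{itemize}
Thus $x_1$ plays the role of an asset and the other coordinates that of factors. The last condition is void when $d=1$.

\begin{defn}
A \emph{flat solution} of \eqref{MR} is a solution $(Y,Z,K)\in\mathscr S^2\times\mathscr M^2\times\mathscr A^2$ such that $K$ is deterministic and $\int_0^T\rho(Y_t)\,dK_t=0$.
\end{defn}

We use two classical facts. First, $X$ has a smooth positive transition density with $\mathsf p_t(x,y)\leq Ct^{-d/2}e^{-c|x-y|^2/t}$, and $\partial_t\mathsf p$, $\nabla_y\mathsf p$ satisfy the same bound for $t$ away from $0$, see \cite{Fr}. Second, consider a Markovian BSDE without reflection whose data are continuous in time and as smooth as in $(H_F)$ in the other variables. Its solution is $(u,\sigma^\top\nabla u)(t,X_t)$, where $u$ is a classical solution of the associated semilinear PDE \cite{PP92}. The space derivatives of $u$ of order at least one are continuous and bounded, as one sees by differentiating the BSDE repeatedly with respect to the starting point.

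\begin{pr}\label{limit}
Equation \eqref{MR} has a unique flat solution. With $R_t=K_T-K_t$, it has the form $Y=U+R$, where $U_t=u(t,X_t)$, the function $u$ is regular as above, and $\partial_{x_1}u\geq c$. Moreover $\psi_t:=\rho(U_t)$ is continuous and $R_t=\sup_{s\geq t}\psi_s^+$.
\end{pr}

\begin{proof}
We adapt the fixed point argument of \cite{BEH}. For $R\in C([0,T])$, let $U^R=u^R(\cdot,X)$ solve the BSDE with terminal value $\xi$ and driver $F(t,X_t,y+R_t,z)$. Start $X$ from $(t,x)$ and differentiate in $x_1$. By $(H_m)$, only the first coordinate of $\partial_{x_1}X$ is nonzero, and
\[
\partial_{x_1}u^R(t,x)=\e\Big[\mathcal E_T\,\partial_{x_1}g+\int_t^T\mathcal E_s\,\partial_{x_1}F\,ds\Big],
\]
where $\log\mathcal E$ is an It\^o process with bounded coefficients, null at time $t$. Jensen's inequality gives $\partial_{x_1}u^R\geq c$. Hence $U_t^R$ has a positive density for $t>0$, and it is deterministic for $t=0$. Its $\alpha$-quantile is always unique, so that $t\mapsto\rho(U^R_t)$ is continuous.

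By Skorokhod's lemma, flat solutions correspond to fixed points of $R\mapsto\sup_{s\geq\cdot}\rho(U_s^R)^+$. Linearization gives $|U^R_t-U^{R'}_t|\leq C\int_t^T|R_s-R'_s|\,ds$ a.s., and $\rho$ is $1$-Lipschitz for the $L^\infty$ distance. Thus an iterate of this map is a contraction.
\end{proof}

In particular $c\leq|Z_t|\leq C$, and $R=\psi$ on the support of $dK$. We set $A_t=U_t+\psi_t$, so that $\p(A_t\leq0)=\alpha$ for $t>0$, and $A_t=Y_t$ when the constraint is saturated. For $t>0$, let $m_t$ be the density of $A_t$ at $0$, let $\nu_t$ be the law of $X_t$ given $A_t=0$, in the version \eqref{nu} below, and let
\[
v_t=\frac{\e\big[|Z_t|\,\big|\,A_t=0\big]}{m_t}=\frac{\nu_t\big(|\sigma^\top\nabla u(t,\cdot)|\big)}{m_t}.
\]

\begin{lem}\label{reg}
For every small enough $t_0>0$, we have $K_{t_0}=0$ and $\p(\inf_{t\leq t_0}Y_t<0)<\alpha$. Moreover, the following properties hold for times in $[t_0,T]$.
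\begin{enumerate}[label=(\alph*)]
\item The functions $\psi$ and $m$ are $C^1$, $m$ and $v$ are continuous and positive, and $|\nu_t(w)-\nu_s(w)|\leq C\|w\|_{C^1}|t-s|$.
\item $\big|\p(A_t+w(X_t)\leq0)-\alpha+m_t\nu_t(w)\big|\leq C\|w\|_{C^1}^2$.
\item For every interval $I$, every $s<t$ and every stopping time $\tau$,
\begin{gather*}
\e\big[(1+|X_t|)^p\ind_{A_t\in I}\big]\leq C_p|I|,\qquad
\e\big[|A_t-A_s|^p\,|\,\F_s\big]\leq C_p(1+|X_s|)^p(t-s)^{p/2},\\
\p(A_t\in I\,|\,\F_\tau)\leq C|I|\,(t-\tau)^{-1/2}\quad\text{on }\{\tau<t\}.
\end{gather*}
\item There is an open set $O\subset(t_0,T)$, on which $R=\psi$ and $\psi'<0$, such that $dK_t=k_t\,dt$ with $k=-\psi'\ind_O$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $Y_t\leq Y_0+U_t-U_0$, and $(U_t-U_0)/\sqrt t$ converges in law to a nondegenerate centered Gaussian variable as $t\to0$. Since $\alpha<1/2$, the constraint forces $Y_0>0$. For small $t_0$ we get $\p(\inf_{t\leq t_0}Y_t\leq Y_0/2)<\alpha$, and flatness gives $K_{t_0}=0$.

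Write $x=(x_1,x')$, and let $\mathsf x_t(y,x')$ be the inverse of $x\mapsto(u(t,x),x')$. The pair $(U_t,X'_t)$ has the positive density
\[
\mu_t(y,x')=\frac{\mathsf p_t(x_0,\cdot)}{\partial_{x_1}u(t,\cdot)}\big(\mathsf x_t(y,x')\big).
\]
By the PDE, $|\partial_tu|\leq C(1+|x|)$ and $\partial_t\nabla u$ is bounded. Therefore $\mu$, $\partial_t\mu$ and $\partial_y\mu$ are continuous and bounded by $Ce^{-c(y^2+|x'|^2)}$ for $t\geq t_0$. The implicit function theorem, applied to $\p(U_t\leq-\psi_t)=\alpha$, shows that $\psi$ is $C^1$. The rest of (a) follows from
\begin{equation}\label{nu}
m_t\,\nu_t(w)=\int w\big(\mathsf x_t(-\psi_t,x')\big)\,\mu_t(-\psi_t,x')\,dx'.
\end{equation}

In (b), only the region $|A_t|\leq\|w\|_\infty$ matters. There, $w(X_t)$ differs from $w(\mathsf x_t(-\psi_t,X'_t))$ by at most $C\|w\|_{C^1}^2$. We make this replacement and use the bounds on $\mu$ and $\partial_y\mu$. The first bound in (c) comes from the bound on $\mu$, and the second from the equation for $U$. For the third, use the strong Markov property and integrate the Gaussian bound in the first coordinate first.

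Finally, let $O$ be the set of $t\in(t_0,T)$ such that $\psi'_t<0$ and $\psi_t>\psi_s^+$ for all $s>t$. It is open because $\psi$ is $C^1$, and $R=\psi$ on $O$. The function $R$ is Lipschitz. If $R'_t$ exists and is negative at some $t\in(t_0,T)$, then $\psi_t=R_t>R_s$ for all $s>t$. Moreover $\psi_t'=R'_t$, since $R-\psi$ is minimal at $t$. Hence $t\in O$.
\end{proof}

We fix such a $t_0$ from now on.

\subsection{Interacting particle system}

Let $B^1,\dots,B^N$ be independent copies of $B$. Let $\F^{(N)}$ be their augmented filtration and $\e_t=\e[\,\cdot\,|\,\F^{(N)}_t]$. We denote by $X^i,\xi^i,A^i,\overline Y^i,\overline Z^i,\overline U^i$ the copies of $X,\xi,A,Y,Z,U$ built from $B^i$, and bold letters stand for vectors indexed by $i$. The Value at Risk of the empirical measure of $y\in\rset^N$ is
\[
\rho_N(y)=-y_{(n)},\qquad n=\lfloor\alpha N\rfloor+1.
\]
It is $1$-Lipschitz for the supremum norm. The particle system of \cite{BH} reads, for $1\leq i\leq N$,
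\begin{equation}\label{PS}
\begin{dcases}
Y^i_t=\xi^i+\rho_N(\boldsymbol\xi)^++\int_t^TF(s,X^i_s,Y^i_s,Z^{i,i}_s)\,ds-\sum_{j=1}^N\int_t^TZ^{i,j}_s\cdot dB^j_s+\KN_T-\KN_t,\\
\rho_N(\mathbf Y_t)\leq0 .
\end{dcases}
\end{equation}
The constraint says that at most $\alpha N$ particles are negative at any time.

\begin{defn}
A \emph{flat solution} of \eqref{PS} is a solution with $Y^i\in\mathscr S^2$, $Z^i=(Z^{i,j})_j\in\mathscr M^2$, $\KN\in\mathscr A^2$ and $\int_0^T\rho_N(\mathbf Y_t)\,d\KN_t=0$.
\end{defn}

\begin{rem}
For the risk measure associated with a bi-Lipschitz $h$, this is equivalent to the Skorokhod condition of \cite{BH}. It is the appropriate form here, because $\sum_ih(Y^i_t)$ cannot vanish unless $\alpha N$ is an integer.
\end{rem}

With a flat solution we associate
\begin{equation}\label{S}
S_t=\e_t\big[\rho_N(\boldsymbol\xi)^++\KN_T-\KN_t\big]=S_0+M_t-\KN_t,\qquad M=\sum_{j=1}^N\int_0^\cdot\zeta^j_s\cdot dB^j_s,
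\end{equation}
as well as $U^i=Y^i-S$ and $\psN=\rho_N(\mathbf U)$. Since $\rho_N(\mathbf Y)=\psN-S$, the triple $(S,\zeta,\KN)$ solves the scalar reflected BSDE with zero driver, obstacle $\psN$ and terminal value $(\psN_T)^+$. By \cite{ElKar}, $S$ is the Snell envelope of $(\psN)^+$.

\section{The particle system: existence}

We begin with two standard estimates on supermartingales.

\begin{lem}\label{super}
Consider a filtration whose martingales are continuous. Let $S=S_{t_1}+M-K$ and $S'=S'_{t_1}+M'-K'$ be the Doob--Meyer decompositions of two c\`adl\`ag supermartingales on $[t_1,t_2]$ with square integrable suprema. Then
\begin{enumerate}[label=(\roman*)]
\item $\|K_{t_2}\|_p+\|M_{t_2}\|_p\leq(2p+1)\,\|\osc(S;[t_1,t_2])\|_p$ for $p\geq1$;
\item $\e_{t_1}\big[\langle M-M'\rangle_{t_1}^{t_2}\big]\leq\e_{t_1}\big[|S_{t_2}-S'_{t_2}|^2+2\int_{t_1}^{t_2}(S-S')_{s-}\,d(K-K')_s\big]$.
\end{enumerate}
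\end{lem}

\begin{proof}
For every stopping time $\tau$, we have $\e_\tau[K_{t_2}-K_\tau]\leq\e_\tau[\osc(S;[t_1,t_2])]$. As $K$ is predictable, Garsia's lemma \cite[VI.99]{DM} gives $\|K_{t_2}\|_p\leq p\|\osc(S;[t_1,t_2])\|_p$, and (i) follows. Item (ii) is It\^o's formula for $(S-S')^2$.
\end{proof}

\begin{thm}\label{exist}
For every $N$, the system \eqref{PS} has an exchangeable flat solution. If $F$ does not depend on $z$, the flat solution is unique.
\end{thm}

\begin{proof}
For $\mathbf f\in\mathscr M^2(\rset^N)$, let $U^i_t=\e_t[\xi^i+\int_t^Tf^i_s\,ds]$, let $S$ be the Snell envelope of $\rho_N(\mathbf U)^+$, and let $Y^i=U^i+S$. By \cite{ElKar} and the discussion after \eqref{S}, this gives the unique flat solution with constant driver $\mathbf f$. We look for a fixed point of $\mathcal T(\mathbf f)^i=F(\cdot,X^i,Y^i,Z^{i,i})$. For two drivers,
\[
\max_i|Y^i_t-Y'^i_t|\leq2\,\e_t\Big[\int_t^T\max_i|f^i_s-f'^i_s|\,ds\Big],
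\]
which proves the uniqueness statement. In the rest of this proof, constants may depend on $N$.

$\bullet$ \textbf{Step 1.} Let $\mathscr H\subset\mathscr M^2$ be the closed subspace of processes $\mathbf f(t,\mathbf X_t)$, where $\mathbf f$ commutes with permutations of the particles. We check that $\mathcal T$ preserves $\mathscr H$. Symmetry follows from uniqueness for constant drivers. The variable $\mathbf U_t$ is a function of $\mathbf X_t$. So is $S_t$, as a limit of Snell envelopes in discrete time. The increment of $\KN$ on $[t,t+h]$ is a limit of discrete compensators, hence a function of $(\mathbf X_s)_{t\leq s\leq t+h}$. The same is then true of $\int_t^{t+h}Z^i\cdot d\mathbf B$. Consequently
\[
\frac1h\,\e_t\int_t^{t+h}Z^i_s\,ds=\frac1h\,\e_t\Big[(\mathbf B_{t+h}-\mathbf B_t)\int_t^{t+h}Z^i\cdot d\mathbf B\Big]
\]
is a function of $\mathbf X_t$. It converges to $Z^i$ in $\mathscr M^2$ as $h\to0$.

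$\bullet$ \textbf{Step 2.} Set $[\mathbf f]_t=\|(\int_t^T|\mathbf f_s|^2ds)^{1/2}\|_4$. We have $|U^i_t|+S_t\leq2\e_t[|\boldsymbol\xi|+\int_t^T|\mathbf f_s|ds]$. Lemma~\ref{super}(i) and the Doob and Burkholder inequalities then give
\[
[\mathcal T(\mathbf f)]_t\leq C_1\Big(1+\Big\|\int_t^T|\mathbf f_s|\,ds\Big\|_4\Big).
\]
Let $\mathscr C$ be the set of $\mathbf f\in\mathscr H$ such that $[\mathbf f]_t\leq2C_1e^{\lambda(T-t)}$ for all $t$. Cutting $[t,T]$ into pieces of length $1/\lambda$, we get $\|\int_t^T|\mathbf f_s|ds\|_4\leq4C_1\lambda^{-1/2}e^{\lambda(T-t)}$ on $\mathscr C$. For $\lambda=16C_1^2$, the closed bounded convex set $\mathscr C$ is thus stable under $\mathcal T$.

$\bullet$ \textbf{Step 3.} Let $\mathbf f^l\to\mathbf f$ weakly in $\mathscr C$, and fix $t$ and $h>0$. On the set $\{s\geq t+h,\ |\mathbf y|\leq1/h\}$, the transition density from $(t,\mathbf x)$ to $(s,\mathbf y)$ is bounded by a constant times the density of $\mathbf X_s$. Hence
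\[
\e_t\int_{t+h}^T(\mathbf f^l_s-\mathbf f_s)\ind_{|\mathbf X_s|\leq1/h}\,ds\longrightarrow0\quad\text{a.s.}
\]
The remaining part of $\mathbf U^l_t-\mathbf U_t$ tends to $0$ in $L^1$ with $h$, uniformly in $l$. With the bound in $L^4$, we get $\mathbf U^l_t\to\mathbf U_t$ in $L^2$. For a subdivision $(s_j)$ of mesh $h$,
\[
|\mathbf U^l_t-\mathbf U_t|\leq\e_t\Big[\max_j|\mathbf U^l_{s_j}-\mathbf U_{s_j}|+\Big(h\int_0^T|\mathbf f^l_s-\mathbf f_s|^2ds\Big)^{1/2}\Big].
\]
So $\mathbf U^l$, and then $\mathbf Y^l$, converge in $\mathscr S^2$. The reflection terms are bounded in $L^2$, and It\^o's formula for $|\mathbf Y^l-\mathbf Y|^2$ gives the convergence of $\mathbf Z^l$ in $\mathscr M^2$. Thus $\mathcal T(\mathbf f^l)\to\mathcal T(\mathbf f)$ strongly. The map $\mathcal T$ is continuous and compact on $\mathscr C$, and Schauder's theorem applies.
\end{proof}

\section{Empirical quantiles of independent particles}

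Let $\varphi(x)=1\wedge(1-x)^+$. For $t_0\leq t\leq T$, we set
\[
L_t=\frac1{Nm_t}\sum_{i=1}^N\Big(\varphi\big(\sqrt NA^i_t\big)-\e\big[\varphi\big(\sqrt NA_t\big)\big]\Big).
\]
This process will be the leading term of the error on the obstacle.

\begin{lem}\label{Lreg}
We have $L^*=\OL(N^{-1/2})$ and, for every interval $I\subset[t_0,T]$,
\[
\|\osc(L;I)\|_p\leq C_p\,N^{-1/2}|I|^{1/4}.
\]
\end{lem}

\begin{proof}
For $s<t$, the variable $D=\varphi(\sqrt NA_t)-\varphi(\sqrt NA_s)$ satisfies $|D|\leq1\wedge(\sqrt N|A_t-A_s|)$ and
\[
|D|\leq\sqrt N\,|A_t-A_s|\,\ind_{|A_s|\leq2/\sqrt N}+1\wedge\frac{4|A_t-A_s|^2}{A_s^2}.
\]
Lemma~\ref{reg}(c) gives $\e[D^2]\leq\e|D|\leq C(t-s)^{1/2}$ and $\e|D|^p\leq\e|D|^{p/2}\leq C_pN^{p/4}(t-s)^{p/4}$. By Rosenthal's inequality, for $p>4$,
\[
\e|m_tL_t-m_sL_s|^p\leq C_p\big(N^{-p/2}+N^{1-3p/4}\big)(t-s)^{p/4}\leq C_pN^{-p/2}(t-s)^{p/4}.
\]
Moreover $\|L_t\|_p\leq C_pN^{-1/2}$ and $1/m$ is Lipschitz. We conclude with Kolmogorov's criterion, after rescaling $I$ to $[0,1]$.
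\end{proof}

We fix two scales, one slightly above $N^{-1/2}$ and one slightly below $N^{-2/3}$:
\[
\eta=N^{-0.49},\qquad\theta=N^{-0.7}.
\]

\begin{lem}\label{bahadur}
W.o.p., the following holds for all $t\in[t_0,T]$, all functions $w$ with $\|w\|_{C^{3d}}\leq\eta$ and all $j$ with $|j-n|\leq N\eta$. If $y^i=A^i_t+w(X^i_t)$, then
\[
\big|y_{(j)}+L_t-\nu_t(w)\big|\leq C\Big(\theta+\frac{|j-n|}N\Big).
\]
\end{lem}

\begin{proof}
Fix $C_0$. We first show that w.o.p., for all $t$ and all $w$ with $\|w\|_{C^{3d}}\leq C_0\eta$,
\begin{equation}\label{count}
\Big|\frac1N\#\big\{i:A^i_t+w(X^i_t)\leq0\big\}-\alpha-m_t\big(L_t-\nu_t(w)\big)\Big|\leq C\theta,
\end{equation}
with $C$ independent of $C_0$. For fixed $(t,w)$, the variable $\ind_{A_t+w(X_t)\leq0}-\varphi(\sqrt NA_t)$ is bounded by $1$ and vanishes outside an event of probability $\mathcal O(\eta)$. We use Bernstein's inequality, Lemma~\ref{reg}(b) and $\eta^2=o(\theta)$. They show that \eqref{count} fails with probability at most $2\exp(-cN\theta^2/\eta)=2\exp(-cN^{0.09})$.

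On a ball of radius $r\geq1$, the unit ball of $C^{3d}$ has an $\varepsilon$-net for the uniform norm with at most $\exp(Cr^d\varepsilon^{-1/3})$ elements \cite[Theorem 2.7.1]{VW}. Our class thus has a $\theta$-net $(w_l)$, on the ball of radius $\log N$, with $\exp(\mathcal O(N^{0.07}\log^dN))$ elements. So w.o.p. \eqref{count} holds for all the functions $w_l\pm3\theta$ at all the times $t'$ of a grid of mesh $N^{-3}$.

W.o.p. also, all the $X^i$ stay in the ball of radius $\log N$, and all the $X^i$ and $A^i$ move by less than $N^{-4/3}$ in each cell of the grid. The count at $(t,w)$ then lies between the counts at some $(t',w_l\pm3\theta)$, and $|m_tL_t-m_{t'}L_{t'}|\leq CN^{-5/6}$. This proves \eqref{count}.

Since $L^*\leq\eta$ w.o.p., we may apply \eqref{count} to $w-x_\pm$, where $x_\pm=\nu_t(w)-L_t\pm C_1(\theta+|j-n|/N)$. For $C_1$ large, this gives $x_-<y_{(j)}\leq x_+$.
\end{proof}

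\section{Propagation of chaos: rates of convergence}

From now on, we consider for each $N$ an arbitrary flat solution of \eqref{PS}. We set
\[
\Delta Y^i=Y^i-\overline Y^i,\qquad\Delta Z^{i,j}=Z^{i,j}-\overline Z^i\ind_{i=j},\qquad\Delta K=\KN-K,
\]
and we split these errors into a common part and an individual part:
\[
\Sigma=S-R,\qquad V^i=U^i-\overline U^i=\Delta Y^i-\Sigma,\qquad W^i=\Delta Z^i-\zeta .
\]
Then $\Delta K=M+\Sigma_0-\Sigma$. The pair $(V^i,W^i)$ solves the BSDE with terminal value $0$ and driver
\begin{equation}\label{driver}
F\big(t,X^i_t,\overline Y^i_t+\Sigma_t+V^i_t,\overline Z^i_t+\zeta^i_t+W^{i,i}_t\big)-F\big(t,X^i_t,\overline Y^i_t,\overline Z^i_t\big).
\end{equation}
Only the block $\zeta^i$ of $\zeta$ enters the $i$-th equation, and $\sum_i|\zeta^i|^2=|\zeta|^2$. This is what allows a dependence on $z$.

\begin{pr}\label{apriori}
We have $\Sigma^*+\sup_{t\geq t_0}|\psN_t-\psi_t|=\OL(N^{-1/2})$.
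\end{pr}

\begin{proof}
$\bullet$ \textbf{Step 1.} Let $q=\lfloor\sqrt N\rfloor$. At most $q$ coordinates of a vector $x\in\rset^N$ exceed $N^{-1/4}|x|$ in absolute value, so that
\begin{equation}\label{robust}
y_{(n-q)}-N^{-1/4}|x|\leq(y+x)_{(n)}\leq y_{(n+q)}+N^{-1/4}|x|.
\end{equation}
Set
\[
\omega=\sup_{t\geq t_0}\max_\pm\big|(\mathbf A_t)_{(n\pm q)}\big|+\sup_{t\leq t_0}\big((\overline{\mathbf Y}_t)_{(n-q)}\big)^-.
\]
The second term vanishes w.o.p., by the choice of $t_0$ and Hoeffding's inequality. Lemmas \ref{Lreg} and \ref{bahadur} thus give $\omega=\OL(N^{-1/2})$.

Linearizing \eqref{driver}, we obtain $|V^i_t|\leq C\e_t\int_t^T\mathcal E^i_{t,s}(|\Sigma_s|+|\zeta^i_s|)\,ds$, with exponential weights such that $\e_t[\sup_s(\mathcal E^i_{t,s})^3]\leq C$. Hence $\mathbf V=\mathbf V'+\mathbf V''$, where
\[
|V'^i_t|\leq C\,\e_t\Big[\Big(\int_t^T|\Sigma_s|\,ds\Big)^{3/2}\Big]^{2/3},\qquad
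|V''^i_t|\leq C\,\e_t\Big[\Big(\int_t^T|\zeta^i_s|^2ds\Big)^{3/4}\Big]^{2/3}.
\]
By convexity of the $\ell^{4/3}$ norm,
\[
\max_i|V'^i_t|+N^{-1/4}|\mathbf V''_t|\leq\Pi_t:=C\,\e_t\Big[\Big(\int_t^T|\Sigma_s|\,ds+N^{-1/4}\big(\langle M\rangle_t^T\big)^{1/2}\Big)^{3/2}\Big]^{2/3}.
\]
We have $\psN-\psi=\rho_N(\mathbf A+\mathbf V)$ and $\psN-R=\rho_N(\overline{\mathbf Y}+\mathbf V)$. So \eqref{robust} yields
\begin{equation}\label{obst}
|\psN_t-\psi_t|\leq\omega+\Pi_t\quad(t\geq t_0),\qquad\psN_t-R_t\leq\omega+\Pi_t\quad(t\leq t_0).
\end{equation}
Since $R_t=\max_{s\geq t\vee t_0}\psi_s^+$, it follows that $|\Sigma_t|\leq\e_t[\omega+\sup_{s\geq t}\Pi_s]$.

$\bullet$ \textbf{Step 2.} Let $\Sigma^*_t=\sup_{s\geq t}|\Sigma_s|$ and $r\leq t$. We apply Lemma~\ref{super}(ii) to $S$ and $R$, and we use $\KN_T-\KN_t\leq K_T+2\Sigma_t^*+|M_T-M_t|$. With Young's inequality, we get
\[
\e_r\big[\langle M\rangle_t^T\big]\leq C\,\e_r\big[(\Sigma^*_t)^2+\Sigma^*_t\big].
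\]
Step 1 and Doob's inequality, in $L^2$ and in $L^{4/3}$, now give
\[
\e_r\big[(\Sigma^*_t)^2\big]\leq C\,\e_r\Big[\omega^2+\int_t^T\Sigma_s^2\,ds+N^{-1/2}\big((\Sigma^*_t)^2+\Sigma^*_t\big)\Big].
\]
The last term is absorbed by the left-hand side, up to $C/N$. By Gronwall's lemma, $\e_r[(\Sigma^*_r)^2]\leq C(\e_r[\omega^2]+1/N)$. Therefore $\Sigma_r^2+\Pi_r^2\leq C(\e_r[\omega^2]+1/N)$, and we conclude with Doob's inequality and \eqref{obst}.
\end{proof}

The shifts $V^i$ are too large to be neglected at the scale $N^{-2/3}$. We show that, up to a remainder, they are the values at the points $X^i_t$ of a single smooth random function. Let $F_y(t,x)$ and $F_z(t,x)$ be the derivatives of $F$ at the point $(t,x,u(t,x)+R_t,\sigma^\top\nabla u(t,x))$, and let $\mathcal L$ be the generator of $X$. For $s\leq T$, let $\gamma(\cdot,\cdot;s)$ be the bounded solution on $[0,s]\times\rset^d$ of
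\[
\partial_t\gamma+\mathcal L\gamma+F_y\,\gamma+F_z\cdot\sigma^\top\nabla\gamma=0,\qquad\gamma(s,x;s)=F_y(s,x).
\]
The data of this linear equation are bounded with all their space derivatives. Hence $\gamma$, its space derivatives and $\partial_t\gamma$ are bounded, uniformly in $s$. We set
\[
w_t(x)=\int_t^T\gamma(t,x;s)\,\e_t[\Sigma_s]\,ds,\qquad\mathsf r^i_t=V^i_t-w_t(X^i_t),\qquad\Lambda=\e[\langle M\rangle_T]+\frac1N,
\]
and, for $t\geq t_0$,
\[
\bar\gamma(t,s)=\nu_t\big(\gamma(t,\cdot;s)\big),\qquad J_t=\nu_t(w_t)=\int_t^T\bar\gamma(t,s)\,\e_t[\Sigma_s]\,ds .
\]

\begin{lem}\label{lin}
We have $\sup_t\|w_t\|_{C^{3d}}=\OL(N^{-1/2})$ and $\sum_i\|\mathsf r^i\|^2_{\mathscr S^2}\leq C\Lambda$. For nonoverlapping intervals $I_j\subset[t_0,T]$, we have $\sum_j\e[\osc(J;I_j)^2]\leq C/N$.
\end{lem}

\begin{proof}
The first claim holds because $\widehat\Sigma:=\sup_t\e_t[\Sigma^*]=\OL(N^{-1/2})$.

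Write $\e_t[\Sigma_s]=\e[\Sigma_s]+\sum_j\int_0^t\vartheta^j_r(s)\cdot dB^j_r$. Apply It\^o's formula to $\gamma(t,X^i_t;s)\e_t[\Sigma_s]$ for $t\leq s$, and integrate in $s$. We find that $\widehat V^i_t=w_t(X^i_t)$ solves, for some $\widehat W^i$, the BSDE with terminal value $0$ and driver
\begin{equation}\label{driverlin}
F_y(t,X^i_t)\big(\Sigma_t+\widehat V^i_t\big)+F_z(t,X^i_t)\cdot\chi^i_t+\epsilon^i_t,\qquad\chi^i_t=\sigma^\top\nabla w_t(X^i_t).
\end{equation}
Here $\epsilon^i$ is the cross variation term, and $|\epsilon^i_t|+|\widehat W^{i,i}_t-\chi^i_t|\leq C\int_t^T|\vartheta^i_t(s)|\,ds$. Moreover $|\Sigma|+|\widehat V^i|+|\chi^i|\leq C\widehat\Sigma$. By Taylor's formula, \eqref{driverlin} differs from \eqref{driver}, evaluated at $(\widehat V^i,\widehat W^i)$, by at most
\[
C\Big(|\zeta^i_t|+\int_t^T|\vartheta^i_t(s)|\,ds+\widehat\Sigma^2\Big).
\]
The stability estimate for Lipschitz BSDEs, summed over $i$, gives
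\[
\sum_i\|\mathsf r^i\|_{\mathscr S^2}^2\leq C\Big(\e[\langle M\rangle_T]+\int_0^T\e[\Sigma_s^2]\,ds+N\,\e[\widehat\Sigma^4]\Big)\leq C\Lambda .
\]

Finally, $\bar\gamma$ is bounded and Lipschitz in $t$, so that $\osc(J;I)\leq C|I|\widehat\Sigma+C\int_0^T\osc(\e_\cdot[\Sigma_s];I)\,ds$. The last claim follows from Doob's inequality and the orthogonality of martingale increments.
\end{proof}

We can now expand the obstacle. Define $e$ on $[t_0,T]$ by
\begin{equation}\label{exp}
\psN_t=\psi_t+L_t-J_t+e_t .
\end{equation}
Fix an interval $[t_1,t_2]\subset[t_0,T]$, on which constants may depend unless otherwise stated. Cut it into $\lceil\sqrt N\rceil$ equal intervals $I_j=[s_j,s_{j+1}]$, $j\geq0$.

\begin{pr}\label{expansion}
We have
\[
\eta\sum_j\e\Big[\sup_{I_j}|e|\Big]\leq C\big(N^{-0.69}+N^{-0.01}\Lambda\big),\qquad\e[e^*]\leq C\big(N^{-5/9}+N^{1/9}\Lambda\big).
\]
\end{pr}

\begin{proof}
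We work on the event where the conclusion of Lemma~\ref{bahadur} holds and where $L^*$, $\sup_t\|w_t\|_{C^{3d}}$ and $\sup_{t\geq t_0}|\psN_t-\psi_t|$ are at most $\eta$. We also require that each $A^i$ oscillates by at most $N^{-0.24}$ on each $I_{j-1}\cup I_j$, and by at most $\eta$ on intervals of length $N^{-3}$. All this holds w.o.p., and then $|e|\leq3\eta$.

$\bullet$ \textbf{Step 1.} Let $\tau_i=\inf\{t:|\mathsf r^i_t|\geq\theta\}$ and
\[
\mathcal N_t=\#\big\{i:(\mathsf r^i)^*>\eta\big\}+\#\big\{i:\tau_i\leq t,\ |A^i_t|\leq4\eta\big\}.
\]
We claim that
\begin{equation}\label{eN}
|e_t|\leq C\,(\theta+\mathcal N_t/N).
\end{equation}
We may assume $\mathcal N_t\leq N\eta$. Put $y^i=A^i_t+w_t(X^i_t)$ and $x=\psi_t-\psN_t$. Then $x$ is the $n$-th smallest of the numbers $y^i+\mathsf r^i_t$, and $|x|\leq\eta$. If $i$ is not counted in $\mathcal N_t$, then either $|\mathsf r^i_t|<\theta$, or $|\mathsf r^i_t|\leq\eta$ and $|y^i|>3\eta$. In both cases,
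\[
y^i\leq x-\theta\ \Longrightarrow\ y^i+\mathsf r^i_t<x,\qquad y^i+\mathsf r^i_t\leq x\ \Longrightarrow\ y^i\leq x+\theta .
\]
Hence $y_{(n-\mathcal N_t)}-\theta\leq x\leq y_{(n+\mathcal N_t)}+\theta$, and Lemma~\ref{bahadur} gives \eqref{eN}.

The same argument shows that $|e_t|\leq C(\theta'+\#\{i:(\mathsf r^i)^*\geq\theta'\}/N)$ for $\theta'=N^{-5/9}$. With Lemma~\ref{lin} and Chebyshev's inequality, this proves the second estimate.

$\bullet$ \textbf{Step 2.} We now use that a particle spends little time near the quantile after $\tau_i$. For $j\geq1$, let $\mathcal I_j=\{i:\tau_i\leq s_{j-1},\ |A^i_{s_{j-1}}|\leq2N^{-0.24}\}$. On our event,
\begin{equation}\label{three}
\sup_{I_j}\mathcal N\leq\#\big\{i:(\mathsf r^i)^*>\eta\big\}+\#\big\{i:s_{j-1}<\tau_i\leq s_{j+1}\big\}+\max_t\#\big\{i\in\mathcal I_j:|A^i_t|\leq5\eta\big\},
\end{equation}
where $t$ runs over a grid of $I_j$ of mesh $N^{-3}$. By Lemma~\ref{lin},
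\[
\sum_i\p\big((\mathsf r^i)^*>\eta\big)\leq C\Lambda N^{0.98},\qquad\sum_i\p(\tau_i\leq T)\leq C\Lambda N^{1.4}.
\]
After taking expectations and summing over $j$, the first two terms of \eqref{three} contribute at most $C\Lambda N^{1.48}$.

Given $\F^{(N)}_{s_{j-1}}$, each count in the third term is a sum of independent Bernoulli variables. By Lemma~\ref{reg}(c), its mean is at most $\mathsf m=C\eta N^{1/4}|\mathcal I_j|=CN^{-0.24}|\mathcal I_j|$. Its exponential has mean at most $\exp(2\mathsf m)$, so the maximum has conditional mean at most $2\mathsf m+C\log N$. Using Lemma~\ref{reg}(c) at the time $\tau_i$,
\[
\sum_j\p\big(i\in\mathcal I_j\,\big|\,\F^{(N)}_{\tau_i}\big)\leq\sum_{j:\,s_{j-1}\geq\tau_i}1\wedge\frac{CN^{-0.24}}{\sqrt{s_{j-1}-\tau_i}}\leq CN^{0.26}\,\ind_{\tau_i\leq T}.
\]
The third term of \eqref{three} therefore contributes at most $C\Lambda N^{1.42}+C\sqrt N\log N$. With \eqref{eN}, and the bound $3\eta$ on $I_0$, we obtain
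\[
\eta\sum_j\e\Big[\sup_{I_j}|e|\Big]\leq C\eta\big(\eta+\sqrt N\theta+\Lambda N^{0.48}+N^{-1/2}\log N\big),
\]
which gives the first estimate.
\end{proof}

Let $\widetilde S=\widetilde S_{t_1}+\widetilde M-\widetilde K$ solve on $[t_1,t_2]$ the scalar reflected BSDE with zero driver, obstacle $\psi+L$ and terminal value $R_{t_2}+L_{t_2}$. This optimal stopping problem involves only the independent particles. Since $R_t=R_{t_2}\vee\max_{[t,t_2]}\psi$, we have
\begin{equation}\label{tildeS}
|\widetilde S_t-R_t|\leq\e_t[L^*].
\end{equation}

\begin{pr}\label{reduction}
\begin{enumerate}[label=(\roman*)]
\item We have $\e\big[\langle M-\widetilde M\rangle_{t_1}^{t_2}\big]\leq C\big(N^{-0.69}+N^{-0.01}\Lambda\big)$.
\item There is a constant $C$, independent of $[t_1,t_2]$, such that for every $\lambda>0$,
\[
\e\big[\langle\widetilde M\rangle_{t_1}^{t_2}\big]\leq C\Big(\lambda\,(K_{t_2}-K_{t_1})+\lambda^2+\frac{t_2-t_1}{N^2\lambda^2}\Big).
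\]
\end{enumerate}
\end{pr}

\begin{proof}
(i) Let $D=S-\widetilde S$, so that $D^*=\OL(N^{-1/2})$. By \eqref{exp}, $D\leq e-J$ on the support of $d\KN$ and $D\geq e-J$ on that of $d\widetilde K$. Lemma~\ref{super}(ii) gives
\begin{multline*}
\e\big[\langle M-\widetilde M\rangle_{t_1}^{t_2}\big]\leq\frac CN+2\sum_j\e\Big[\Big(\sup_{I_j}|e|+\osc(J;I_j)\Big)\int_{I_j}d(\KN+\widetilde K)\Big]\\
-2\sum_j\e\Big[J_{s_j}\int_{I_j}d(\KN-\widetilde K)\Big].
\end{multline*}
As $R$ is Lipschitz, the oscillations of $S$ and $\widetilde S$ on $I_j$ are $\OL(N^{-1/2})$, uniformly in $j$. By Lemma~\ref{super}(i), w.o.p. $\int_{I_j}d(\KN+\widetilde K)\leq\eta$ for all $j$. Lemma~\ref{lin} and the Cauchy--Schwarz inequality give $\sum_j\|\osc(J;I_j)\|_2\leq CN^{-1/4}$. Together with Proposition~\ref{expansion}, this bounds the first sum as required. The second sum equals $\sum_j\e[J_{s_j}(D_{s_j}-D_{s_{j+1}})]$. Summing by parts, its absolute value is at most
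\[
\|D^*\|_2\Big(2\|J^*\|_2+\sum_j\|\osc(J;I_j)\|_2\Big)\leq CN^{-3/4}.
\]

(ii) We use a subdivision adapted to $K$. Let $\bar\jmath=1\vee\lceil(K_{t_2}-K_{t_1})/\lambda\rceil$. Set $r_j=\min\{t\geq t_1:K_t=K_{t_1}+j\lambda\}$ for $0\leq j<\bar\jmath$, and $r_j=t_2$ for $j\geq\bar\jmath$. Let $P=R+L$. For $1\leq j<\bar\jmath$, the point $r_j$ lies in the support of $dK$. Hence $\widetilde S_{r_j}\geq P_{r_j}$ for all $j\geq1$, and
\[
\e_t[P_{r_{j+1}}]\leq\widetilde S_t\leq\e_t\Big[\sup_{r_j\leq s\leq t_2}P_s\Big],\qquad r_j\leq t\leq r_{j+1}.
\]
For $l\geq1$ and $s\in(r_{j+2^{l-1}},r_{j+2^l}]$, we have $R_s\leq R_{r_j}-2^{l-1}\lambda$. So $|\widetilde S_t-P_{r_j}|\leq\e_t[\Omega_j]$ on $[r_j,r_{j+1}]$, where
\[
\Omega_j=2\lambda+\sup_{l\geq0}\big(\osc(L;[r_j,r_{j+2^l}])-2^{l-1}\lambda\big)^+ .
\]
We use $((x-y)^+)^2\leq x^4/y^2$, Lemma~\ref{Lreg} with $p=4$, and $\sum_j(r_{j+2^l}-r_j)\leq2^l(t_2-t_1)$. This gives
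\[
\sum_{j<\bar\jmath}\e[\Omega_j^2]\leq C\bar\jmath\lambda^2+C\sum_{l\geq0}\frac{2^l(t_2-t_1)}{4^l\lambda^2N^2}.
\]
By Lemma~\ref{super}(i) and Doob's inequality, $\e[\langle\widetilde M\rangle_{r_j}^{r_{j+1}}]\leq C\e[\Omega_j^2]$, and (ii) follows.
\end{proof}

\begin{thm}\label{rates}
Every flat solution of \eqref{PS} satisfies
\[
\frac1N\sum_{i=1}^N\|\Delta Y^i\|^2_{\mathscr S^2}\leq\frac CN,\qquad\frac1N\sum_{i=1}^N\|\Delta Z^i\|^2_{\mathscr M^2}+\|\Delta K\|^2_{\mathscr S^2}\leq\frac C{N^{2/3}} .
\]
More precisely, $\e[\langle M\rangle_T]\leq CN^{-2/3}$ and
\begin{equation}\label{leading}
\|\Delta K-M\|^2_{\mathscr S^2}+\frac1N\sum_{i=1}^N\|\Delta Z^i-\zeta\|^2_{\mathscr M^2}\leq\frac CN .
\end{equation}
For an exchangeable solution, the averages may be replaced by any of their terms.
\end{thm}

\begin{proof}
Since $R$ is constant on $[0,t_0]$, Lemma~\ref{super}(i) and Proposition~\ref{apriori} give $\e[\langle M\rangle_{t_0}]\leq C/N$. Proposition~\ref{reduction}, on $[t_0,T]$ and with $\lambda=N^{-2/3}$, then gives $\Lambda\leq CN^{-2/3}+CN^{-0.01}\Lambda$. As $\Lambda$ is finite, $\Lambda\leq CN^{-2/3}$. From \eqref{driver},
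\[
\|V^i\|^2_{\mathscr S^2}+\|W^i\|^2_{\mathscr M^2}\leq C\big(\|\Sigma\|^2_{\mathscr S^2}+\|\zeta^i\|^2_{\mathscr M^2}\big),
\]
and the average of the right-hand side is at most $C/N$. It remains to recall that $\Delta Y^i=\Sigma+V^i$, $\Delta Z^i=\zeta+W^i$ and $\Delta K=M+\Sigma_0-\Sigma$.
\end{proof}

\section{Fluctuations: the cube root law}

We first define the constant $\mathfrak c$. Let $\mathcal W_0$ and $\mathcal W$ be independent white noises on $\rset$ and on $\rset_+\times\rset$. Let $\G_s$ be the augmented $\sigma$-field generated by $\mathcal W_0$ and by $\mathcal W$ up to time $s$. Let $\beta$ be a real Brownian motion and $\mathsf g_s$ the density of $\beta_s$. We set $D^y_s=\ind_{y+\beta_s\leq0}-\ind_{y\leq0}$ and
\[
\mathsf H_s=\int_\rset\e[D^y_s]\,\mathcal W_0(dy)+\int_0^s\!\!\int_\rset\mathsf g_{s-r}(y)\,\mathcal W(dr,dy).
\]
This is the value at the origin of the solution of the stochastic heat equation $\partial_s\mathsf h=\frac12\partial_y^2\mathsf h+\dot{\mathcal W}$, started from a two-sided Brownian motion. Since $D^y_s=\e[D^y_s]-\int_0^s\mathsf g_{s-r}(y+\beta_r)\,d\beta_r$, It\^o's isometry gives, for all $r,s,s'\geq0$,
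\begin{equation}\label{cov}
\Cov\big(\e[\mathsf H_s|\G_r],\e[\mathsf H_{s'}|\G_r]\big)=\int_\rset\Gamma(y)\,dy,\qquad\Gamma(y)=\e\Big[\e[D^y_s|\F^\beta_r]\;\e[D^y_{s'}|\F^\beta_r]\Big].
\end{equation}
In particular $\e|\mathsf H_s-\mathsf H_{s'}|^2=(2|s-s'|/\pi)^{1/2}$, and we take $\mathsf H$ continuous.

\begin{defn}
Let $\cM$ be the martingale part, starting from $0$, of the supermartingale $\esssup_{\tau\geq s}\e[\mathsf H_\tau-\tau\,|\,\G_s]$, where $\tau$ runs over bounded stopping times. We set $\mathfrak c=\e[\cM_1^2]$.
\end{defn}

We can now state our main result.

\begin{thm}\label{main}
We have $0<\mathfrak c<\infty$. Let $Q_t=\mathfrak c\int_0^t(k_sv_s)^{2/3}ds$. For every sequence of flat solutions of \eqref{PS}, the following holds.
\begin{enumerate}
\item The process $N^{1/3}(\KN-K)$ converges in law in $C([0,T])$ to $\sqrt{\mathfrak c}\int_0^\cdot(k_sv_s)^{1/3}d\beta_s$.
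\item For every $t$,
\[
N^{2/3}\,\e\big[|\Delta K_t|^2\big]\longrightarrow Q_t,\qquad N^{2/3}\,\frac1N\sum_{i=1}^N\e\int_0^t|\Delta Z^i_s|^2ds\longrightarrow Q_t .
\]
\item If $K_T>0$, then $Q_T>0$ and $\frac1N\sum_i\|\Delta Y^i\|^2_{\mathscr S^2}\geq c/N$. The rates of Theorem~\ref{rates} for $Y$, $Z$ and $K$ are then all exact.
\end{enumerate}
\end{thm}

\begin{exam}
Let $d=1$, and let $q>0$ be defined by $\p(B_1<-q)=\alpha$. Take $\xi=B_T+q\sqrt T$ and a constant driver $F=-a$, with $2a\sqrt T>q$. Then $\psi_t=a(T-t)-q(\sqrt T-\sqrt t)$, so that
\[
k_t=\Big(a-\frac q{2\sqrt t}\Big)^+,\qquad v_t=\sqrt{2\pi t}\,e^{q^2/2},\qquad Q_T>0 .
\]
\end{exam}

The proof rests on two lemmas. Snell envelopes are not continuous for the convergence in law of the obstacle, so the filtrations have to be followed as well. The first lemma reduces this task to discrete time.

Consider a filtration $(\G_s)$ whose martingales are continuous, and a horizon $\bar s\in[1,\infty]$. We call a continuous adapted process $\cX$ \emph{admissible}, with constants $\kappa$ and $(C_p)$, if
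\[
\cX_s=\cX^0_s-\int_0^s\mathsf d_r\,dr,\qquad\cX^0_0=0,\qquad\|\osc(\cX^0;I)\|_p\leq C_p|I|^{1/4}\ \text{ for all }I,p,
\]
where $\mathsf d$ is deterministic and $0<\kappa\leq\mathsf d\leq1/\kappa$. Let $\cS$ be its Snell envelope and $\cM$ the martingale part of $\cS$. For an integer $2\leq\ell\leq\bar s$, we set $\cV_{\ell^2}=\cX_\ell$ and
\[
\cV_j=\cX_{j/\ell}\vee\e[\cV_{j+1}|\G_{j/\ell}]\quad(j<\ell^2),\qquad\cM^\ell_1=\sum_{j=0}^{\ell-1}\big(\cV_{j+1}-\e[\cV_{j+1}|\G_{j/\ell}]\big).
\]

\begin{lem}\label{discrete}
For an admissible process, $\|\cM_1\|_p\leq C'_p$ and $\|\cM_1-\cM_1^\ell\|_2^2\leq C'\ell^{-1/8}$, with constants depending only on $\kappa$ and $(C_p)$.
\end{lem}

\begin{proof}
Let $\Theta_s=\sup_{s'\geq s}(\cX_{s'}-\cX_s+\kappa(s'-s)/2)$. Using $(x-y)^+\leq x^2/y$ on dyadic intervals, cut at $\bar s$,
\[
\Theta_s\leq\osc(\cX^0;[s,s+1])+\sum_{l\geq1}\frac{\osc(\cX^0;[s,s+2^l])^2}{\kappa\,2^{l-2}} .
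\]
So $\Theta_s$ is bounded in every $L^p$, uniformly in $s$. Since $\cX_s\leq\cS_s\leq\e[\Theta_0|\G_s]$, Lemma~\ref{super}(i) gives the first bound.

For $j/\ell\leq s<(j+1)/\ell$, set $\cS^\ell_s=\e[\cV_{j+1}|\G_s]$. This is the value obtained by stopping at grid points in $(s,\ell]$. It is a supermartingale, and its martingale part at time $1$ is $\cM_1^\ell$. Let $s\leq1$, let $\tau\geq s$ be a bounded stopping time, and let $\tau'$ be the first grid point strictly after $\tau$, capped at $\ell$. Let $\varpi$ be the largest oscillation of $\cX$ on the $\ell^2$ cells, so that $\|\varpi\|_{16}\leq C\ell^{-1/8}$. We have
\[
\cX_\tau\leq\cX_{\tau'}+\varpi+\Theta_\ell\ind_{\tau>\ell}\leq\cX_{\tau'}+\varpi+\ell^{-1/2}(\Theta_\ell^2+\tau),\qquad\tau\leq\frac2\kappa(\Theta_0-\cX_\tau).
\]
We move the term in $\cX_\tau$ to the left, condition on $\G_s$ and optimize over $\tau$. This gives
\[
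0\leq\cS_s-\cS^\ell_s\leq\e[\varpi|\G_s]+C\ell^{-1/2}\big(\e[\Theta_\ell^2+\Theta_0|\G_s]+|\cS_s|\big).
\]
Hence $\|\sup_{s\leq1}|\cS_s-\cS^\ell_s|\|_2\leq C\ell^{-1/8}$. By Lemma~\ref{super}(i), both compensators are bounded in $L^2$ at time $1$, and Lemma~\ref{super}(ii) concludes.
\end{proof}

Let now $[t_1,t_2]\subset O$. Then $\widetilde S$ is the Snell envelope of $\psi+L$ on $[t_1,t_2]$, and $k=-\psi'$ is continuous and positive there. We define the local time scale and the normalized bracket by
\[
\delta_t=\Big(\frac{v_t}{Nk_t^2}\Big)^{2/3},\qquad\Upsilon_t=\frac{\langle\widetilde M\rangle_t^{t+\delta_t}}{(k_t\delta_t)^2}\qquad(t+\delta_t\leq t_2).
\]

\begin{lem}\label{local}
The variables $\Upsilon_t$ are bounded in every $L^p$, uniformly in $t$ and $N$. If $t=t(N)\to\bar t\in(t_1,t_2)$ and $t'<\bar t$ is fixed, then $\e_{t'}[\Upsilon_t]\to\mathfrak c$ in $L^2$.
\end{lem}

\begin{proof}
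Write $\delta=\delta_t$. By Lemma~\ref{Lreg}, the process
\[
\cX_s=\frac{(\psi+L)_{t+\delta s}-(\psi+L)_t}{k_t\delta},\qquad0\leq s\leq\frac{t_2-t}\delta,
\]
is admissible in the filtration $(\F^{(N)}_{t+\delta s})$, with constants independent of $t$ and $N$. We have $\Upsilon_t=\langle\cM\rangle_1$, which proves the first claim. The process $\mathsf H_s-s$ is admissible too. By Lemma~\ref{discrete}, it is enough to show that, for fixed $\ell$, $\e_{t'}[(\cM^\ell_1)^2]$ converges in probability to the corresponding second moment for $\mathsf H_s-s$.

$\bullet$ \textbf{Step 1.} We have $\e[\cX_s]\to-s$. Moreover $Nk_t\delta m_t(\cX_s-\e[\cX_s])$ is the sum of $N$ centered independent copies of
\[
D_s=\frac{m_t}{m_{t+\delta s}}\,\varphi\big(\sqrt NA_{t+\delta s}\big)-\varphi\big(\sqrt NA_t\big).
\]
Let $A'_s=A_t+Z_t\cdot(B_{t+\delta s}-B_t)$ and $D'_s=\ind_{A'_s\leq0}-\ind_{A_t\leq0}$. Since $Z$ is $1/2$-H\"older in every $L^p$, we have $A_{t+\delta s}-A'_s=\OL(\delta)$, and this is smaller than $N^{-1/2}$ w.o.p. In that case, $|D_s-D'_s|\leq C\delta$ unless $|A_t|$ or $|A_{t+\delta s}|$ is at most $N^{-1/2}$. Therefore
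\[
\e|D_s-D'_s|^2=\mathcal O(N^{-1/2})=o(\sqrt\delta).
\]
Next, $\e[|D'_s|\,|\,\F_t]\leq1\wedge(C\delta/A_t^2)$. By Lemma~\ref{reg}(c), $\e[|D'_s|\,|\,\F_{t'}]\leq C\sqrt\delta$.

By Brownian scaling, with $\Gamma$ as in \eqref{cov},
\[
\e\Big[\e[D'_s|\F_{t+\delta r}]\;\e[D'_{s'}|\F_{t+\delta r}]\Big]=\e\Big[\Gamma\Big(\frac{A_t}{\sqrt\delta\,|Z_t|}\Big)\Big]=\sqrt\delta\,\Big(m_t^2v_t\int_\rset\Gamma(y)\,dy+o(1)\Big).
\]
For the last equality, integrate against $\mu_t$, substitute $A_t=\sqrt\delta\,y$ and use \eqref{nu}. Dominated convergence applies because $c\leq|Z|\leq C$ and because $\Gamma$ is continuous off $0$, with Gaussian decay. Now $\delta$ was chosen so that $Nk_t^2\delta^2m_t^2=\sqrt\delta\,m_t^2v_t$. We conclude that
\begin{equation}\label{covlim}
\Cov\big(\e_{t+\delta r}[\cX_s],\e_{t+\delta r}[\cX_{s'}]\big)\longrightarrow\int_\rset\Gamma(y)\,dy,\qquad\e_{t'}[\cX_s]\longrightarrow-s\ \text{ in }L^2 .
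\end{equation}

$\bullet$ \textbf{Step 2.} Let $\mathscr H_{-1}=\F^{(N)}_{t'}$, and $\mathscr H_j=\F^{(N)}_{t+\delta j/\ell}$ for $0\leq j\leq\ell^2$. Let $\mathbf P_j$ be the conditional expectation of the vector $(\cX_{l/\ell})_{0\leq l\leq\ell^2}$ given $\mathscr H_j$. Define $\mathbf P^\infty_j$ in the same way from $\mathsf H_s-s$ and $\G_{j/\ell}$, with the trivial $\sigma$-field for $j=-1$. The increment $\mathbf P^\infty_j-\mathbf P^\infty_{j-1}$ is independent of the past and has a centered Gaussian law $\mathsf N_j$.

Given $\mathscr H_{j-1}$, the increment $\mathbf P_j-\mathbf P_{j-1}$ is a sum of $N$ independent centered vectors, one for each particle, bounded by $CN^{-1/3}$. Its conditional covariance is a sum of $N$ i.i.d. nonnegative matrices bounded by $CN^{-2/3}$. By \eqref{covlim} and \eqref{cov}, the mean of this sum converges to the covariance of $\mathsf N_j$. Its variance is therefore $\mathcal O(N^{-2/3})$. Lindeberg's theorem, applied along almost surely convergent subsequences, gives for the Wasserstein distance $d_1$
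\begin{equation}\label{condCLT}
d_1\big(\mathrm{Law}(\mathbf P_j-\mathbf P_{j-1}\,|\,\mathscr H_{j-1}),\mathsf N_j\big)\longrightarrow0\quad\text{in probability}.
\end{equation}
This also holds in $L^2$, since the $\mathbf P_j$ are bounded in every $L^p$.

$\bullet$ \textbf{Step 3.} Define Lipschitz functions by $\Psi_{\ell^2}(x)=x_{\ell^2}$ and
\[
\overline\Psi_j(x)=\int\Psi_{j+1}(x+y)\,\mathsf N_{j+1}(dy),\qquad\Psi_j(x)=x_j\vee\overline\Psi_j(x).
\]
By \eqref{condCLT} and backward induction, $\cV_j-\Psi_j(\mathbf P_j)$ and $\e[\cV_{j+1}|\mathscr H_j]-\overline\Psi_j(\mathbf P_j)$ tend to $0$ in $L^2$. Thus $\cM^\ell_1=\Psi(\mathbf P_0,\dots,\mathbf P_\ell)+o(1)$ in $L^2$, for a fixed Lipschitz function $\Psi$. For $\mathsf H_s-s$, the same formula holds without error term. By \eqref{covlim}, \eqref{condCLT} and successive conditioning,
\[
\e_{t'}\big[\Phi(\mathbf P_0,\dots,\mathbf P_\ell)\big]\longrightarrow\e\big[\Phi(\mathbf P^\infty_0,\dots,\mathbf P^\infty_\ell)\big]\quad\text{in probability}
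\]
for every bounded Lipschitz $\Phi$. The moment bounds extend this to $\Phi=\Psi^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
$\bullet$ \textbf{Step 1.} The constant $\mathfrak c$ is finite by Lemma~\ref{discrete}. If it vanished, the Snell envelope $\cS$ of $\mathsf H_s-s$ would be nonincreasing on $[0,1]$, so that $\mathsf H_1-1\leq\cS_0$. This is impossible, because $\mathsf H_1$ has a nondegenerate Gaussian law given $\G_0$.

$\bullet$ \textbf{Step 2.} Let $[t_1,t_2]\subset O$. Set $r_0=t_1$ and $r_{j+1}=r_j+\delta_{r_j}$, as long as $r_{j+1}\leq t_2$. On the last incomplete cell, the bracket of $\widetilde M$ has mean $\mathcal O(1/N)$, by \eqref{tildeS} and Lemma~\ref{super}(i). Since $N^{2/3}k^2\delta=(kv)^{2/3}$, we have in $L^1$
\[
N^{2/3}\langle\widetilde M\rangle_{t_1}^{t_2}=\sum_j(k_{r_j}v_{r_j})^{2/3}\,\Upsilon_{r_j}\,(r_{j+1}-r_j)+o(1).
\]
Let $\underline t$ denote the left end of the cell containing $t$. For $t_1<s<t'<t<t_2$ and $N$ large, $\Upsilon_{\underline s}$ is $\F^{(N)}_{t'}$-measurable. Lemma~\ref{local} thus gives $\e[(\Upsilon_{\underline s}-\mathfrak c)(\Upsilon_{\underline t}-\mathfrak c)]\to0$. By dominated convergence in $(s,t)$, the sum above converges in $L^2$ to $Q_{t_2}-Q_{t_1}$. By Proposition~\ref{reduction}(i) and Theorem~\ref{rates}, $\e[\langle M-\widetilde M\rangle_{t_1}^{t_2}]=o(N^{-2/3})$. Hence $N^{2/3}\langle M\rangle_{t_1}^{t_2}\to Q_{t_2}-Q_{t_1}$ in $L^1$.

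$\bullet$ \textbf{Step 3.} Fix $t\geq t_0$ and $\varepsilon>0$. Since $O$ is open and carries $dK$, we can find finitely many disjoint compact intervals in $O\cap[t_0,t]$ whose complement $E$ in $[t_0,t]$ satisfies $\int_EdK\leq\varepsilon$. The set $E$ is a finite union of intervals. We apply Proposition~\ref{reduction} to each of them, with $\lambda=\varepsilon^{-1/3}N^{-2/3}$, and get
\[
\limsup_NN^{2/3}\,\e\int_Ed\langle M\rangle\leq C\varepsilon^{2/3},
\]
with $C$ independent of $E$. By H\"older's inequality, $\int_EdQ\leq C\varepsilon^{2/3}$ as well. Recalling that $\e[\langle M\rangle_{t_0}]\leq C/N$, we obtain
\[
N^{2/3}\langle M\rangle_t\longrightarrow Q_t\quad\text{in }L^1,\qquad0\leq t\leq T.
\]
Continuous martingales starting from $0$, whose brackets converge in probability to a continuous deterministic function, converge in law to the Gaussian martingale with this bracket \cite[Theorem 7.1.4]{EK}. Items 1 and 2 now follow from \eqref{leading}.

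$\bullet$ \textbf{Step 4.} If $K_T>0$, then $O$ is not empty and $Q_T>0$. For $t\in O$, we have $R_t=\psi_t$, so that \eqref{exp} gives $\Sigma_t\geq L_t-J_t+e_t$. By the central limit theorem, $\e[L_t^+]\geq cN^{-1/2}$. On the other hand, $\e|J_t|\leq C\|\Sigma\|_{\mathscr S^2}$ and $\e|e_t|\leq CN^{-5/9}$. Hence $\|\Sigma\|^2_{\mathscr S^2}\geq c/N$.

The driver \eqref{driver} is bounded by $C(|\Delta Y^i|+|\zeta^i|+|W^i|)$, so that $\|V^i\|^2_{\mathscr S^2}\leq C(\|\Delta Y^i\|^2_{\mathscr S^2}+\|\zeta^i\|^2_{\mathscr M^2})$. Since $\Sigma=\Delta Y^i-V^i$, averaging over $i$ gives
\[
\frac cN\leq\|\Sigma\|^2_{\mathscr S^2}\leq\frac CN\sum_{i=1}^N\|\Delta Y^i\|^2_{\mathscr S^2}+CN^{-5/3},
\]
which proves item 3.
\end{proof}

\section{Fluctuations: the case of $Y$}

By \eqref{leading}, the errors of order $N^{-1/3}$ on $Z$ and on $K$ cancel each other in the equation for $Y$. We identify what remains under a strict complementarity condition, which holds in the example above:
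\begin{center}
$(H_c)$\quad $\rho(Y_t)<0$ for every $t\in[0,T]$ outside the support of $dK$.
\end{center}

Let $t^\circ=\max\{s\in[t,T]:K_s=K_t\}$. Let $\mathscr D$ be the countable set made of $0$, $T$ and the points $t$ of the support of $dK$ such that $t^\circ>t$. By Picard iteration, the linear Volterra equation
\[
\phi(t,x)=\ind_{R_t>0}\;\e\Big[\frac{\ind_{A_{t^\circ}\leq0}-\alpha}{m_{t^\circ}}-\int_{t^\circ}^T\bar\gamma(t^\circ,s)\,\phi(s,X_s)\,ds\;\Big|\;X_t=x\Big]
\]
has a unique bounded measurable solution, and $\e[\phi(t,X_t)]=0$. For $x,y\in\rset^d$, we set
\[
\Phi_t(x,y)=\phi(t,y)+\int_t^T\gamma(t,x;s)\,\e[\phi(s,X_s)\,|\,X_t=y]\,ds .
\]

\begin{thm}
Assume $(H_c)$. For every sequence of flat solutions of \eqref{PS} and every $t\notin\mathscr D$,
\[
\frac1N\sum_{i=1}^N\e\Big[\Big|\sqrt N\,\Delta Y^i_t-\frac1{\sqrt N}\sum_{j=1}^N\Phi_t(X^i_t,X^j_t)\Big|^2\Big]\longrightarrow0 .
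\]
In particular, for exchangeable solutions, $(X^1_t,\sqrt N\Delta Y^1_t)$ converges in law to $(X_t,G)$, where, given $X_t=x$, the variable $G$ is centered Gaussian with variance $\int\Phi_t(x,y)^2\,\mathsf p_t(x_0,y)\,dy$.
\end{thm}

\begin{proof}
As $t_0$ may be taken arbitrarily small, we only consider times $t\geq t_0$. Set
\[
\phi^{(N)}_t=\frac1N\sum_{j=1}^N\phi(t,X^j_t),\qquad J'_t=\int_t^T\bar\gamma(t,s)\,\e_t[\phi^{(N)}_s]\,ds,\qquad\Xi=L-J',
\]
so that $\Xi^*=\OL(N^{-1/2})$. Let $S'$ be the Snell envelope of $(\psi+\Xi)^+$.

$\bullet$ \textbf{Step 1.} We show that $\|S'_t-R_t-\phi^{(N)}_t\|_1=o(N^{-1/2})$ for $t\notin\mathscr D$. If $R_t=0$, then $(H_c)$ gives $\psi<0$ on $[t,T]$. The obstacle vanishes there w.o.p., and the claim follows.

If $R_t>0$, then $(H_c)$ shows that $t^\circ$ is the only maximum point of $\psi$ on $[t,T]$, and $\psi_{t^\circ}=R_t$. For any interval $I=[r,r']$ which is a neighbourhood of $t^\circ$ in $[t,T]$, the maximum of $(\psi+\Xi)^+$ is w.o.p. positive and attained in $I$. Hence
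\[
0\leq S'_t-R_t-\e_t[\Xi_{t^\circ}]\leq\e_t[\osc(\Xi;I)]+o(N^{-1/2}),
\]
with an error term in $L^1$. We have $N\e[\osc(L;I)^2]\leq C|I|^{1/2}$. By Doob's inequality and independence,
\[
N\,\e[\osc(J';I)^2]\leq C|I|^2+C\int_0^T\big\|\e[\phi(s,X_s)|\F_{r'}]-\e[\phi(s,X_s)|\F_r]\big\|_2^2\,ds .
\]
These bounds do not depend on $N$, and they vanish as $I$ shrinks to $t^\circ$. Finally, replacing $\varphi(\sqrt NA^j_{t^\circ})$ by $\ind_{A^j_{t^\circ}\leq0}$ changes $L_{t^\circ}$ by $\mathcal O(N^{-3/4})$ in $L^2$. By the equation for $\phi$, this replacement turns $\e_t[\Xi_{t^\circ}]$ into $\phi^{(N)}_t$.

$\bullet$ \textbf{Step 2.} By \eqref{exp}, the obstacles of $S$ and $S'$ differ at a time $r\geq t$ by at most $e^*+C\e_r\int_t^T|\Sigma_s-\phi^{(N)}_s|\,ds$. Since $\e[e^*]\leq CN^{-5/9}$, optional sampling gives
\[
\|S_t-S'_t\|_1\leq CN^{-5/9}+C\int_t^T\|\Sigma_s-\phi^{(N)}_s\|_1\,ds .
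\]
By Step 1 and Fatou's lemma, the bounded function $\varepsilon(t)=\limsup_N\sqrt N\|\Sigma_t-\phi^{(N)}_t\|_1$ satisfies $\varepsilon(t)\leq C\int_t^T\varepsilon(s)\,ds$ outside $\mathscr D$. It therefore vanishes outside $\mathscr D$. By Proposition~\ref{apriori}, the convergence also holds in $L^2$.

$\bullet$ \textbf{Step 3.} We have $\Delta Y^i_t=\Sigma_t+w_t(X^i_t)+\mathsf r^i_t$, and $\frac1N\sum_i\|\mathsf r^i\|^2_{\mathscr S^2}\leq CN^{-5/3}$. Replacing $\Sigma$ by $\phi^{(N)}$ in the first two terms gives $\frac1N\sum_j\Phi_t(X^i_t,X^j_t)$, which proves the first statement. The second follows from the central limit theorem, applied conditionally on $X^1_t$.
\end{proof}

\end{document}
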